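\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\fin}{\hfill$\diamondsuit$}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Tail field of Nelson diffusions]{Final momentum and tail field of Nelson diffusions: the finite energy case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
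Stochastic mechanics associates a diffusion $X$ to every wave function of finite energy. Under propagation hypotheses which force a finite variance, Carlen proved that $X_t/t$ converges and that the limit generates the tail $\sigma$-field. We determine what remains true without these hypotheses. For a large class of short and long range potentials, the limit exists almost surely for every state of finite energy. For scattering states, it generates the tail field when the mass and the kinetic energy initially outside the ball of radius $R$ are $o(R^{-1/2})$. The exponent $1/2$ is optimal in every dimension $d\ge2$: we build a free wave packet with decay $R^{-1/2}(\ln R)^6$ whose tail field contains a fair coin that the final momentum does not determine.
\end{abstract}

\maketitle

\section{Introduction}

This paper answers two questions on the long time behaviour of the diffusions of Nelson's stochastic mechanics \cite{Nel}. Since Carlen's work \cite{C84} it is known that every solution $\psi_t$ of the Schr\"odinger equation with finite energy defines a diffusion $X_t$ with density $|\psi_t|^2$. Does the \emph{final momentum} $p_+=\lim X_t/t$ exist for all these processes? For a scattering state, is every tail event determined by $p_+$? The second property is the pathwise counterpart of the principle that a scattering experiment measures nothing but the final momentum.

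Positive answers were obtained in the 1980s \cite{Shu,C85,C86} under additional hypotheses, which we recall in Section \ref{secmain}. As far as we know the finite energy case has remained open, even for a free particle. We show that the answer to the first question is yes and that the answer to the second is no. We also find the decay exponent of the initial state at which the second answer changes.

The results are stated in Section \ref{secmain}. In Section \ref{secdual} we invert time, and show that the conditional expectation of a bounded random variable given the present position has a gradient of finite energy. Section \ref{secpoinc} contains the main tool, a Poincar\'e inequality for the position conditioned on a small cube, which holds in spite of the nodes of the wave function. It yields a general criterion, which we check in Section \ref{secprop}. The counterexample is built in Section \ref{seccoin}.

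\section{Scattering in stochastic mechanics}\label{secmain}

\subsection{Nelson diffusions}
We write $\|\cdot\|$ for the norm of $L^2(\R^d)$, $\langle x\rangle=(1+|x|^2)^{1/2}$, $p=-i\nabla$, and $\lesssim$ for an inequality up to a constant. Let $H=-\frac12\Delta+V$, where $V$ is real and form bounded with relative bound less than one. Let $\psi_0\in H^1(\R^d)$ with $\|\psi_0\|=1$, and $\psi_t=e^{-itH}\psi_0$. Conservation of energy gives $\sup_t\|\psi_t\|_{H^1}\lesssim\|\psi_0\|_{H^1}$. Put
$$\rho_t=|\psi_t|^2,\qquad J_t=\im(\bar\psi_t\nabla\psi_t),\qquad b^\pm_t=\frac{J_t\pm\frac12\nabla\rho_t}{\rho_t}\,\one_{\rho_t>0}.$$
The \emph{Nelson diffusion} is the Markov process $X$ with marginal densities $\rho_t$, unit diffusion matrix, forward drift $b^+$ and backward drift $b^-$ (see Theorem \ref{thmcarlen} in the Appendix). Its tail field is
$$\mathcal T=\bigcap_{t>0}\sigma(X_r,\ r\ge t).$$
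All $\sigma$-fields are considered up to null sets. A \emph{scattering state} is an element of the continuous spectral subspace of $H$.

\subsection{Main results}

\begin{assumption}
We shall use two hypotheses on the potential.

\textbf{(V1)}\quad $V=V_L+V_S$ with $V_L\in C^1$ and, for some $\mu,\nu\in(0,1)$,
$$|V_L|+\langle x\rangle|\nabla V_L|\lesssim\langle x\rangle^{-\mu},\qquad |V_S|\lesssim\langle x\rangle^{-1-\nu}.$$
If $d\ge3$ we only require $|V_S|\lesssim|x|^{-1}\langle x\rangle^{-\nu}$.

\textbf{(V2)}\quad (V1) holds with $\nu>1/4$. Moreover, either $\mu>1/2$, or $V_L$ is smooth with $|\partial^\alpha V_L|\le C_\alpha\langle x\rangle^{-\mu-|\alpha|}$ for all $\alpha$.
\end{assumption}

Both hold for $V=0$, for bounded potentials with compact support, for $\pm\langle x\rangle^{-\mu}$ with any $\mu>0$, and for the Coulomb and Yukawa potentials of either sign in $\R^3$.

\begin{theorem}\label{thmA}
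Assume (V1). For every normalized $\psi_0\in H^1$, the limit $p_+=\lim_{t\to\infty}X_t/t$ exists almost surely.
\end{theorem}

The law of $p_+$ is then the limit law of $x/t$ in the state $\psi_t$, that is, the quantum law of the final momentum.

\begin{theorem}\label{thmB}
Assume (V2). Let $\psi_0\in H^1$ be normalized, and suppose that either $x\psi_0\in L^2$ or
\begin{equation}\label{eqtail}
\int_{|x|>R}\big(|\psi_0|^2+|\nabla\psi_0|^2\big)\,dx=o(R^{-1/2})\qquad\text{as }R\to\infty.
\end{equation}
Then every bounded $\mathcal T$-measurable $F$ satisfies $F=\E[F\,|\,p_+]$ almost surely on $\{p_+\ne0\}$. If $\psi_0$ is a scattering state, then $\P(p_+=0)=0$ and $\mathcal T=\sigma(p_+)$.
\end{theorem}

\begin{theorem}\label{thmC}
Let $d\ge2$, $V=0$ and $\Lambda=(-1,1)^d$. There is a normalized $\psi_0$, whose Fourier transform is continuous and compactly supported, with the following properties.
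\begin{enumerate}
\item The integral in \eqref{eqtail} is $O(R^{-1/2}(\ln R)^6)$.
\item $\P(p_+\in\Lambda)>0$, and there is a $\mathcal T$-measurable $F$ such that $F^2=\one_{p_+\in\Lambda}$ and $\E[F\,|\,p_+]=0$.
\end{enumerate}
In particular $\mathcal T\neq\sigma(p_+)$.
\end{theorem}

\begin{remark}\textbf{About the literature.}
The existence of $p_+$ is due to Shucker \cite{Shu} for regular free wave packets. It was extended to potentials on the line by Biler \cite{Bil}, and to three dimensional potential scattering by Carlen \cite{C85}. The tail field was identified by Carlen \cite{C86}. In the form given by Posilicano and Ugolini \cite[Section 2]{PU}, these results read as follows for scattering states. The limit $p_+$ exists if
\begin{equation}\label{eqC1}
\int_1^\infty\|(p-x/t)\psi_t\|\,\frac{dt}t<\infty,
\end{equation}
and it generates $\mathcal T$ if
\begin{equation}\label{eqC2}
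\int_1^\infty\|(p-x/t)\psi_t\|^2\,dt<\infty.
\end{equation}
Indeed \eqref{eqC2} makes the law of $X$ absolutely continuous with respect to that of the solution of $dX_t=t^{-1}X_t\,dt+dB_t$.

Both conditions force $x\psi_0\in L^2$. For $V\ne0$ they are deduced in \cite[Section 5]{PU} from local decay estimates. These require higher moments, a differentiable potential, and either a low energy cutoff or a spectral assumption at zero energy. None of this is needed in Theorems \ref{thmA} and \ref{thmB}. Our general criterion, Theorem \ref{thmcrit}, contains both \eqref{eqC1} and \eqref{eqC2}. For Bohmian trajectories of regular wave functions we refer to \cite{RDM}. \fin
\end{remark}

\begin{remark}
We do not claim that \eqref{eqtail} is optimal for $d=1$, nor that the restriction $\nu>1/4$ is necessary. For $d\geq2$ a logarithmic gap remains between Theorems \ref{thmB} and \ref{thmC}. \fin
\end{remark}

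\section{Inverting time and conditioning on the present}\label{secdual}

Throughout the paper $s=1/t\in(0,1]$ and $y=x/t$. Define
$$Y_s=X_t/t,\qquad u_s(y)=t^{d/2}e^{it|y|^2/2}\,\overline{\psi_t(ty)},\qquad q=|u|^2,\qquad j=\im(\bar u\nabla u).$$
This is the pseudo-conformal transformation. The density of $Y_s$ is $q_s$, and
\begin{equation}\label{equ}
i\partial_su=-\tfrac12\Delta u+s^{-2}V(y/s)\,u,\qquad
s\,\|\chi\nabla u_s\|=\|\chi(x/t)(p-x/t)\psi_t\|
\end{equation}
for every $\chi\in C_c^\infty$. In particular $u_s\in H^1_{loc}$. We also have
$$b_t^\pm(x)-y=s\,\frac{-j_s\pm\frac12\nabla q_s}{q_s}(y),\qquad \frac{dt}{t^2}=-ds.$$
Hence, on compact subintervals of $(0,1]$, $Y$ is a diffusion with unit diffusion matrix, forward drift $(j+\frac12\nabla q)/q$ and backward drift $(j-\frac12\nabla q)/q$. The tail field of $X$ is the germ field of $Y$ at $s=0$.

The next lemma is a dual form of the forward-backward martingale decomposition of Lyons and Zheng \cite{LZ}.

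\begin{lemma}\label{lemdual}
Let $I=[\sigma_0,\sigma_1]\subset(0,1]$, and let $F\in[-1,1]$ and $\tau\in I$ be random variables. Define $k:I\times\R^d\to[-1,1]$ by requiring that
$$\iint kfq\,dy\,ds=\E\Big[F\int_{\sigma_0}^\tau f(s,Y_s)\,ds\Big]$$
for all bounded $f$. There are vector fields $\gamma$ and $g$, of norm at most $6$ in $L^2(q\,dy\,ds)$, such that
\begin{equation}\label{eqgrad}
\nabla(kq)=k\nabla q+q\gamma\qquad\text{for almost every }s,
\end{equation}
and such that for all $Z\in C_c^\infty(I\times\R^d)$,
\begin{equation}\label{eqdual}
\E\big[F\,\big(Z(\tau,Y_\tau)-Z(\sigma_0,Y_{\sigma_0})\big)\big]
=\iint\big\{k\,(q\,\partial_sZ+j\cdot\nabla Z)+q\,g\cdot\nabla Z\big\}\,dy\,ds.
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi\in C_c^\infty(I\times\R^d;\R^d)$. Computing the Stratonovich integral in the two directions of time gives
$$\int_{\sigma_0}^s\xi(r,Y_r)\circ dY_r=M_s^\pm+\int_{\sigma_0}^s\frac{\xi\cdot j\pm\frac12\dv(q\xi)}{q}(r,Y_r)\,dr.$$
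Here $M^+_s$ is a martingale, $M^-_{\sigma_1}-M^-_s$ is a backward martingale, and both have total variance $\iint|\xi|^2q$. By Doob's inequality, the linear forms $\xi\mapsto\E[FM^\pm_\tau]$ have norms at most $2$ and $4$ on $L^2(q\,dy\,ds)$. Let $g^\pm$ represent them. Then
$$\E\Big[F\int_{\sigma_0}^\tau\xi\circ dY\Big]=\iint\big\{q\,g^\pm\cdot\xi+k\,\xi\cdot j\pm\tfrac12k\dv(q\xi)\big\}.$$
The difference of the two identities is \eqref{eqgrad}, with $\gamma=g^+-g^-$. Their average for $\xi=\nabla Z$ gives \eqref{eqdual}, with $g=(g^++g^-)/2$.
\end{proof}

\section{A Poincar\'e inequality in spite of the nodes}\label{secpoinc}

\subsection{Two inequalities}
Lemma \ref{lemdual} controls the gradient of $k$ only with the weight $q$, so that $k$ may jump across the nodes. We shall bound the effect of these jumps by half a derivative of the wave function. For $N\in2^{\mathbb Z}$ let $P_N$ be the projection onto the frequencies $N/2<|\xi|\le N$, and put
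$$[v]=\sum_NN^{1/2}\|P_Nv\|.$$
This is the norm of the Besov space $\dot B^{1/2}_{2,1}$, and $[v]^2\lesssim\|v\|\,\|\nabla v\|$. In this subsection we assume that $v\in H^1$, $\|v\|\le1$, $k$ takes values in $[-1,1]$, $v\gamma\in L^2$, and
\begin{equation}\label{eqcomp}
\nabla(k|v|^2)=k\nabla|v|^2+|v|^2\gamma.
\end{equation}

\begin{lemma}\label{lemosc}
For all $z\in\R^d$, $\ \|(kv)(\cdot+z)-kv\|\le20\,|z|^{1/2}[v]+2\,|z|\,\|v\gamma\|$.
\end{lemma}

\begin{proof}
Let $\ell=|z|$. We use representatives which are absolutely continuous on almost every line parallel to $z$. For $f\in H^1$ put $m_f(y)=\sup_{0\le r\le1}|f(y+rz)-f(y)|$. Then $\|m_f\|\le\ell\|\nabla f\|$. Integrating the derivative of $|f|^2$ along the segment $[y,y+z]$, we also get
$$\|m_f\|^2\le4\big(\|f\|^2+2\ell\|f\|\,\|\nabla f\|\big).$$
For $f=P_Nv$, use the first bound if $\ell N\le1$ and the second one otherwise. In both cases $\|m_f\|\le4(\ell N)^{1/2}\|f\|$. Summing over $N$ gives $\|m_v\|\le4\ell^{1/2}[v]$.

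Let $w=kv$. If $|v(y)|\le2m_v(y)$, then
$$|w(y+z)-w(y)|\le|v(y+z)|+|v(y)|\le5m_v(y).$$
Otherwise $|v|\ge|v(y)|/2>0$ on the segment. Since $k|v|^2$ and $|v|^2$ belong to $W^{1,1}$, their quotient $k$ is absolutely continuous on the segment, with derivative given by $\gamma$. Therefore
$$|w(y+z)-w(y)|\le m_v(y)+2\ell\int_0^1|v\gamma|(y+rz)\,dr.$$
It remains to take $L^2$ norms.
\end{proof}

\begin{proposition}\label{proppoinc}
The following hold with constants depending only on $d$.
\begin{enumerate}
\item Consider a grid of cubes of side $\ell$. On each cube let $\bar k$ be the mean of $k$ for the weight $|v|^2$, or $0$ if the cube has no mass. Then
$$\int|k-\bar k|\,|v|^2\,dy\lesssim\ell\,\|v\gamma\|+\ell^{1/2}[v].$$
\item For every $\zeta\in C_c^\infty$,
$$\Big|\int k\,\nabla\zeta\cdot\im(\bar v\nabla v)\,dy\Big|\lesssim\|\zeta\|_{C^2}\big([v]^2+\|v\gamma\|+1\big).$$
\end{enumerate}
\end{proposition}

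\begin{proof}
(1) Let $f^\circ$ denote the Lebesgue mean of $f$ on each cube, and let $h=|v|^2$. Since $\bar kh^\circ=(kh)^\circ$, we have $|k-\bar k|h\le|kh-(kh)^\circ|+|h-h^\circ|$. Moreover
$$\|f-f^\circ\|_{L^1}\le2^d\sup_{|z|\le\ell\sqrt d}\|f(\cdot+z)-f\|_{L^1}.$$
Write $kh=(kv)\bar v$, and apply Lemma \ref{lemosc} to $kv$ and to $v$.

(2) If $\|\zeta\|_{C^2}\le1$, then $k\partial_i\zeta$ satisfies \eqref{eqcomp} with $\gamma\,\partial_i\zeta+k\nabla\partial_i\zeta$ in place of $\gamma$. It is thus enough to show that
$$\Big|\int\bar w\,\partial_iv\Big|\lesssim[v]^2+\|v\gamma\|,\qquad w=kv.$$
Average the square of the bound of Lemma \ref{lemosc} over $|z|\le1/N$. By Plancherel's identity,
$$\big\|\min(1,|\xi|/N)\,\hat w\big\|\lesssim N^{-1/2}[v]+N^{-1}\|v\gamma\|.$$
We may assume $v\neq0$. Let $N_0$ be the largest dyadic number with $N_0^{1/2}[v]\le\|v\gamma\|$, and $N_0=0$ if $v\gamma=0$. The frequencies $|\xi|\le N_0$ contribute at most $\|\one_{|\xi|\le N_0}\,\xi\hat w\|\lesssim\|v\gamma\|$. For $N>N_0$ we have $\|P_Nw\|\lesssim N^{-1/2}[v]$. The other frequencies therefore contribute at most $\sum_{N>N_0}N\|P_Nw\|\,\|P_Nv\|\lesssim[v]^2$.
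\end{proof}

\subsection{A general criterion}
Long range potentials produce a divergent phase in $u_s$, which we have to remove. Let $\Omega$ be $\R^d$ or $\R^d\setminus\{0\}$. We call \emph{phase} a smooth real function $\Phi$ on $(0,1]\times\Omega$ such that, for some $\mu\in(0,1)$, all $\alpha$ and all $c>0$,
\begin{equation}\label{eqphase}
|\partial_y^\alpha\Phi(s,y)|\le C_{\alpha,c}\,s^{\mu-1}\qquad\text{when }\dist(y,\R^d\setminus\Omega)\ge c.
\end{equation}
The reader interested in short range or Coulomb potentials may take $\Phi=0$ everywhere.

Let $\Gamma_s$ be the flow of $\nabla\Phi$ with $\Gamma_0=Id$. The bound \eqref{eqphase} is integrable in $s$. Thus, near any compact subset of $\Omega$, $\Gamma_s$ is a diffeomorphism for small $s$ and tends to the identity with all its derivatives. For $\zeta\in C_c^\infty(\Omega)$ and small $s$ put $\zeta_s=\zeta\circ\Gamma_s^{-1}$, so that
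\begin{equation}\label{eqtransport}
\partial_s\zeta_s+\nabla\Phi\cdot\nabla\zeta_s=0.
\end{equation}
A \emph{cutoff} is a function $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$. We set
$$\tilde u=e^{-i\Phi}u,\qquad\mathcal E_\chi(\sigma)=\int_0^\sigma[\chi_s\tilde u_s]^2\,ds.$$

\begin{theorem}\label{thmcrit}
Let $V$ be form bounded with relative bound less than one, and let $\Phi$ be a phase.
\begin{enumerate}
\item Suppose that for every cutoff, $\mathcal E_\chi(\sigma)<\infty$ for small $\sigma$. Then $p_+$ exists almost surely.
\item Suppose that for every cutoff, $\mathcal E_\chi(\sigma)=o(\sqrt\sigma)$ as $\sigma\to0$. Then every bounded $\mathcal T$-measurable $F$ equals $\E[F\,|\,p_+]$ on $\{p_+\in\Omega\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\zeta\in C_c^\infty(\Omega)$, let $\chi$ be a cutoff equal to $1$ near $\supp\zeta$, and let $v_s=\chi_s\tilde u_s$. By \eqref{eqtransport},
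$$q\,\partial_s\zeta_s+j\cdot\nabla\zeta_s=\nabla\zeta_s\cdot\im(\bar v_s\nabla v_s).$$
Apply Lemma \ref{lemdual} on $[\sigma_0,\sigma]$ with $Z(s,\cdot)=\zeta_s$. Take for $\tau$ the first time at which $|\zeta_s(Y_s)-\zeta_{\sigma_0}(Y_{\sigma_0})|$ is maximal, and for $F$ the sign of this increment at time $\tau$. Multiplying \eqref{eqgrad} by $\chi_s^2$ gives \eqref{eqcomp}. We use Proposition \ref{proppoinc}(2) and the Cauchy--Schwarz inequality in $s$, and let $\sigma_0\to0$. This yields
\begin{equation}\label{eqmax}
\E\sup_{0<r,s\le\sigma}|\zeta_s(Y_s)-\zeta_r(Y_r)|\le C_\zeta\big(\mathcal E_\chi(\sigma)+\sqrt\sigma\big).
\end{equation}
Hence, almost surely, $\zeta(Y_s)$ converges as $s\to0$ for all $\zeta$ in a countable dense family. If the path has a cluster point in $\Omega$, it therefore converges to it. Since $\E|b^+_t(X_t)|^2\le2\|\nabla\psi_t\|^2$, the family $(X_t-X_0)/t$, $t\geq1$, is bounded in $L^2$. By Fatou's lemma a finite cluster point exists. In the remaining case $0$ is the only finite cluster point, and the continuity of the path forces $Y_s\to0$.

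(2) Let $|F|\le1$ be $\mathcal T$-measurable, and let $k_s(Y_s)=\E[F\,|\,Y_s]$. By the Markov property $k_s(Y_s)=\E[F\,|\,X_r,\ r\le1/s]$, which tends to $F$ in $L^1$. Lemma \ref{lemdual} on $[\sigma_0,1]$ with $\tau=1$ gives \eqref{eqgrad}. As $q\gamma$ is determined by $k$, we may let $\sigma_0\to0$ and obtain $\int_0^1\|u_s\gamma_s\|^2ds\le36$.

Fix a cutoff $\chi$ and let $v_s=\chi_s\tilde u_s$. Then
$$\int_{\sigma/2}^\sigma\big(s\|v_s\gamma_s\|^2+\sqrt s\,[v_s]^2\big)\frac{ds}s\longrightarrow0\qquad(\sigma\to0).$$
From now on $s$ runs through a sequence tending to $0$ along which \eqref{eqgrad} holds and the bracket tends to $0$. Fix $L>1$. By Proposition \ref{proppoinc}(1), uniformly over the grids of side $\ell=L^2\sqrt s$,
\begin{equation}\label{eqflat}
\E\big[\chi_s^2(Y_s)\,|k_s-\bar k_s|(Y_s)\big]\longrightarrow0.
\end{equation}
Apply \eqref{eqmax} to functions $\zeta$ which coincide with the coordinates near $\supp\chi$. Since $Y_s\to p_+$, Markov's inequality gives
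$$\limsup_{s\to0}\ \P\big(p_+\in\supp\chi,\ |Y_s-\Gamma_s(p_+)|>L\sqrt s\big)\le C/L.$$
A uniformly shifted grid separates two points at distance at most $L\sqrt s$ with probability at most $d/L$. So for each $s$ we can choose a deterministic grid such that
$$\P\big(p_+\in\supp\chi,\ Y_s\text{ and }\Gamma_s(p_+)\text{ are in different cubes}\big)\le(C+d)/L+o(1).$$
Together with \eqref{eqflat} and $\chi_s(Y_s)\to\chi(p_+)$, this shows that
$$\limsup\ \E\big[\chi^2(p_+)\,|F-\bar k_s(\Gamma_s(p_+))|\big]\le2(C+d)/L.$$
Since $L$ is arbitrary, $\chi^2(p_+)F$ is $\sigma(p_+)$-measurable. This holds for every cutoff, and (2) follows.
\end{proof}

\begin{remark}
Take $\Omega=\R^d$ and $\Phi=0$. Conditions \eqref{eqC1} and \eqref{eqC2} say that $s\mapsto\|\nabla u_s\|$ belongs to $L^1(0,1)$ and to $L^2(0,1)$ respectively. Since $[\chi u_s]^2\lesssim1+\|\nabla u_s\|$, they imply the hypotheses of (1) and (2) respectively. \fin
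\end{remark}

\section{About the propagation of the wave function}\label{secprop}

In this section (V1) holds, $\Omega=\R^d\setminus\{0\}$, and the exponent $\mu$ in \eqref{eqphase} is that of (V1). We say that a phase has \emph{order} $a\in(0,1)$ if
$$W:=\partial_s\Phi+\tfrac12|\nabla\Phi|^2+s^{-2}V_L(y/s)$$
satisfies $|W|+|\nabla W|\lesssim s^{a-2}$ on each set $\{|y|\ge c\}$. Thus $\Phi=0$ has order $\mu$.

Under (V2) there is a phase of order $a>1/2$. This is clear if $\mu>1/2$. Otherwise we use the usual iteration of long range scattering theory \cite{Yaf,DG}. Let $\Phi_0=0$ and $\Phi_{m+1}=\Phi_m+\int_s^1W_m\,dr$, where $W_m$ is associated to $\Phi_m$. Then
$$W_{m+1}=\tfrac12\nabla(\Phi_{m+1}+\Phi_m)\cdot\nabla\int_s^1W_m\,dr.$$
By induction, as long as $m\mu<1$, $\Phi_m$ satisfies \eqref{eqphase} and $\partial_y^\alpha W_m=O(s^{(m+1)\mu-2})$ for all $\alpha$. We stop at the first $m$ with $(m+1)\mu>1/2$.

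Given a phase and a cutoff, put
$$e_\chi(s)=s\,\|\chi\nabla\tilde u_s\|.$$
As a function of $\psi_0$ this is a seminorm, bounded by $C\|\psi_0\|_{H^1}$.

\subsection{From one derivative to half a derivative}

\begin{lemma}\label{lemhalf}
Let $\Phi$ have order $a$, and let $\chi,\tilde\chi$ be cutoffs with $\tilde\chi=1$ near $\supp\chi$. Put $e(s)=e_{\tilde\chi}(s)+s^\nu$. For small $\sigma$,
$$\mathcal E_\chi(\sigma)\lesssim\sigma^a+\int_0^1\min(1,\sigma/r)^{3/4}\,e(r)^2\,\frac{dr}r.$$
\end{lemma}

\begin{proof}
Choose $\sigma_*$ such that $\tilde\chi=1$ near $\supp\chi_s$ for $s\le\sigma_*$. Let $v_s=\chi_s\tilde u_s$ and $\xi=\nabla(\tilde\chi\Phi)$. By \eqref{equ} and \eqref{eqtransport},
\begin{align*}
i\partial_sv&=-\tfrac12\Delta v-i\big(\xi\cdot\nabla+\tfrac12\dv\xi\big)v+\tilde\chi Wv+f,\\
f&=\nabla\chi_s\cdot\nabla\tilde u+\tfrac12(\Delta\chi_s)\tilde u+s^{-2}V_S(y/s)v,
\end{align*}
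and $\|f_s\|+\|v_s\|_{H^1}\lesssim e(s)/s$.

The equation without $f$ is gauge equivalent to a Schr\"odinger equation with a bounded Lipschitz potential. Its propagator $\mathcal U(s,r)$ is thus unitary and preserves $H^1$. Along its solutions $h_s$, the derivative of $\|\nabla h_s\|$ is $O(s^{\mu-1}\|h_s\|_{H^1}+s^{a-2}\|h_s\|)$. By Gronwall's lemma,
$$\|\mathcal U(s,r)h\|_{H^1}\lesssim\|h\|_{H^1}+s^{a-1}\|h\|,\qquad s\le r\le\sigma_*.$$
Duhamel's formula now gives
$$\|P_Nv_s\|\lesssim\frac{e(r)}{Nr}+\frac{s^{a-1}}N+\int_s^re(r')\frac{dr'}{r'}.$$
For $\max(2/\sigma_*,s^{a-1})\le N<1/s$, we average this bound over $r\in[1/N,2/N]$. For smaller $N$ we use $\|P_Nv_s\|\le1$, and for $N\ge1/s$ we use $\|P_Nv_s\|\lesssim e(s)/(Ns)$. Summing over $N$,
$$[v_s]\lesssim s^{(a-1)/2}+s^{-1/2}e(s)+\int_s^1r^{-1/2}e(r)\frac{dr}r.$$
By the Cauchy--Schwarz inequality, the square of the last integral is at most $Cs^{-1/4}\int_s^1r^{-3/4}e(r)^2\,dr/r$. It remains to integrate over $s\in(0,\sigma)$.
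\end{proof}

\subsection{Existence of the final momentum}
We recall the local conservation laws. If $\eta_t$ is an $H^1$ solution with density $\rho$ and current $J$, then $\partial_t\rho+\dv J=0$, and
\begin{equation}\label{eqmom}
\frac d{dt}\int\nabla G\cdot J=\int\nabla\bar\eta\cdot\nabla^2G\,\nabla\eta-\frac14\int\rho\,\Delta^2G-\int\rho\,\nabla G\cdot\nabla V_L+\int V_S\dv(\rho\nabla G)
\end{equation}
for smooth $G$ with bounded derivatives. For $H^2$ solutions this is a direct computation. It extends to $H^1$ by density, since $V_S$ maps $H^1$ to $L^2$. If $x\eta_0\in L^2$, then $\|x\eta_t\|\le\|x\eta_0\|+Ct\|\eta_0\|_{H^1}$, and by truncation \eqref{eqmom} remains true when a multiple of $|x|^2$ is added to $G$.

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $\Phi=0$. By Theorem \ref{thmcrit}(1), Lemma \ref{lemhalf} and \eqref{equ}, it is enough to know that for every cutoff
\begin{equation}\label{eqgraf}
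\int_1^\infty\|\chi(x/t)(p-x/t)\psi_t\|^2\,\frac{dt}t<\infty.
\end{equation}
This is Graf's propagation estimate \cite{Gra}, whose proof we recall. Let $G(y)=G_0(|y|)$, where $G_0$ vanishes near $0$, $G_0''\ge0$ is smooth with compact support, and $G_0''(|y|)>0$ on $\supp\chi$. Then $\nabla^2G\ge c\chi^2Id$ for some $c>0$. With $y=x/t$, the quantity
$$m(t)=\int\big\{G(y)\rho_t+\nabla G(y)\cdot(J_t-y\rho_t)\big\}\,dx$$
is bounded, and the conservation laws give
$$m'(t)=\frac1t\int\overline{(p-y)\psi_t}\cdot\nabla^2G(y)\,(p-y)\psi_t\,dx+O(t^{-1-\min(\mu,\nu)}).$$
Integrating in $t$ proves \eqref{eqgraf}.
\end{proof}

\subsection{A rate without energy cutoff}
Assume now (V2). Decreasing $\nu$, we may suppose that $1/4<\nu\le1/2$. We fix a phase of order $a>1/2$. For $R\ge1$ put $\|\psi\|_R=\|\psi\|_{H^1}+R^{-1}\|x\psi\|$.

\begin{proposition}\label{proprate}
For every cutoff $\chi$ there is a constant $C$ such that, for all $\psi_0$ and all $t\ge R\ge1$,
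$$e_\chi(1/t)\le C\,(R/t)^\nu\,\|\psi_0\|_R.$$
\end{proposition}

\begin{proof}
Let $\supp\chi\subset\{|y|\ge c\}$ and $\eps=c^2/128$. We shall write $1=f_0+f_1+\dots+f_n$ on the spectrum of $H$. Here the $f_i$ are smooth, with values in $[0,1]$, constant near $+\infty$, and $f_0\in C_c^\infty((-\infty,2\eps))$. The commutator bound \eqref{eqcomm}, applied to truncations of the coordinates, gives $\|f_i(H)\psi_0\|_R\lesssim\|\psi_0\|_R$. It is thus enough to treat each $\eta_t=f_i(H)\psi_t$, assuming $\|\eta_0\|_R\le1$. We may also assume that the time is large. In this proof $\rho$ and $J$ refer to $\eta$.

\smallskip
\emph{Step 1: low energies.} Let $i=0$. We prove a maximal velocity bound in the spirit of \cite{Ski}. Let $w$ be bounded and supported in $\{|x|\ge cT/4\}$, with $\|\nabla w\|_\infty\lesssim1/T$. Choose $\tilde f\in C_c^\infty((-\infty,3\eps))$, with values in $[0,1]$ and equal to $1$ on $\supp f_0$. By \eqref{eqcomm}, $\|w\eta-\tilde f(H)w\eta\|_{H^1}\lesssim1/T$. Since $V$ vanishes at infinity, we get $\frac12\|\nabla(w\eta)\|^2\le4\eps\|w\eta\|^2+CT^{-2}$ for large $T$, so that
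\begin{equation}\label{eqlow}
\|\nabla(w\eta)\|\le\tfrac c4\|w\eta\|+C/T.
\end{equation}
Take a real $w_0\in C_c^\infty((c/4,c/2))$ with $\int w_0^2=1$, and let $\Upsilon(z)=\int_{-\infty}^zw_0^2$. With $z=(|x|-ct/2)/T$ and $w=w_0(z)$, we have for $0\le t\le T$
$$\frac d{dt}\int\Upsilon(z)\rho\le\frac1T\Big(\|w\eta\|\,\|\nabla(w\eta)\|-\frac c2\|w\eta\|^2\Big)\le CT^{-3}.$$
Hence $\|\one_{|x|\ge cT}\,\eta_T\|^2\le\|\one_{|x|\ge cT/4}\,\eta_0\|^2+CT^{-2}\lesssim(R/T)^2$. Using \eqref{eqlow} once more with $w=\chi(x/T)$, we obtain $e_\chi(1/T)\lesssim R/T$.

\smallskip
\emph{Step 2: choice of the other energy windows.} Let
$$U=|V_L|+|x\cdot\nabla V_L|+|V_S|+|x|^2V_S^2.$$
Multiplication by $U^{1/2}$ is compact from $H^1$ to $L^2$. Let an interval $I$ shrink to a point of $[\eps,+\infty]$. The spectral projections $\one_I(H)$ are orthogonal for the form norm of $H$, and they tend strongly to $0$ in $H^1$ by Theorem \ref{thmkato}. So the norm of $U^{1/2}\one_I(H)$ from $H^1$ to $L^2$ tends to $0$.

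For any $\kappa_0>0$ we can therefore cover $[\eps,+\infty]$ by finitely many open intervals $I_i$ of $(\eps/2,+\infty]$ such that
\begin{equation}\label{eqwindow}
\|U^{1/2}\omega\|\le\kappa_0\|\omega\|_{H^1}\qquad\text{whenever }\omega=\one_{I_i}(H)\omega.
\end{equation}
For such $\omega$ we have $\frac12\|\nabla\omega\|^2\ge\frac\eps2\|\omega\|^2-\kappa_0^2\|\omega\|_{H^1}^2$. For small $\kappa_0$ this gives $\|\omega\|_{H^1}\le C_\eps\|\nabla\omega\|$, where $C_\eps$ depends only on $\eps$. We take $f_i$ supported in $I_i$, and fix $i\ge1$.

\smallskip
\emph{Step 3: the region near the scatterer.} Fix $\delta\in(0,c)$ with $6\delta C_\eps\le1$. Let $\Theta(y)$ be smooth, with values in $[0,1]$, equal to $0$ near the origin and to $1$ for $|y|\ge\delta$. Put
$$S(t,x)=\frac{|x|^2}{2t}-(\Theta\Phi)(1/t,x/t),\qquad D=p-\nabla S,\qquad K(t)=t\,\|D\eta_t\|.$$
Then $e_\chi(1/t)\le K(t)/t$.

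Let $\theta$ be smooth with $\one_{|y|\le\delta}\le\theta\le\one_{|y|\le2\delta}$, and let $\theta_t=\theta(x/t)$. Choose $\tilde f$ like $f_i$, supported in $I_i$ and equal to $1$ on $\supp f_i$. By \eqref{eqcomm}, $\omega=\tilde f(H)\theta_t\eta$ differs from $\theta_t\eta$ by $O(1/t)$ in $H^1$. For large $t$ we have $|\nabla S|\le3\delta$ on $\supp\theta_t$, whence
$$\|\theta_t\eta\|_{H^1}\le C_\eps\big(K/t+3\delta\|\theta_t\eta\|\big)+C/t.$$
The middle term can be absorbed. Using \eqref{eqwindow}, we get
\begin{equation}\label{eqinner}
\|\one_{|x|\le\delta t}\,\eta\|\le\frac{C(K+1)}t,\qquad\|\one_{|x|\le\delta t}\,U^{1/2}\eta\|\le\frac{\kappa K+C}t,
\end{equation}
where $\kappa=2C_\eps\kappa_0<1$ is as small as we wish.

\smallskip
\emph{Step 4: a modified pseudo-conformal law.} With $\Theta=\Theta(x/t)$, let
$$Q(t)=\tfrac12K^2+t^2\int\big(V_S+(1-\Theta)V_L\big)\rho,\qquad r=\partial_tS+\tfrac12|\nabla S|^2+\Theta V_L,\qquad\xi=t\nabla S-x.$$
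By \eqref{eqinner},
\begin{equation}\label{eqQK}
|Q-\tfrac12K^2|\le2\kappa^2K^2+Ct^{1-\nu}.
\end{equation}
We have $t^{-2}Q=\langle\eta,H\eta\rangle-\int\nabla S\cdot J+\int(\frac12|\nabla S|^2-\Theta V_L)\rho$. The conservation laws and the identity $(t\partial_t+x\cdot\nabla)\Theta=0$ give $Q'=A_1+A_2+A_3+A_4$, where
\begin{align*}
A_1&=-t^2\int\overline{D\eta}\cdot(\nabla^2S-t^{-1}Id)\,D\eta+\frac{t^2}4\int\rho\,\Delta^2S,\\
A_2&=-t^2\int\nabla r\cdot(J-\rho\nabla S),\\
A_3&=t\int(1-\Theta)(2V_L+x\cdot\nabla V_L)\rho+t\int\xi\cdot\nabla\big((1-\Theta)V_L\big)\rho,\\
A_4&=t\int V_S\,\big\{2\rho-\dv((x+\xi)\rho)\big\}.
\end{align*}
We study each term, using $|J-\rho\nabla S|\le|\eta|\,|D\eta|$ and $|\nabla\rho|\le2|\eta|\,|D\eta|$. Notice that $\xi$ is supported where $|x|\gtrsim t$, with $|\xi|\lesssim t^{1-\mu}$ and $|\dv\xi|\lesssim t^{-\mu}$.

By \eqref{eqphase}, $|A_1|\lesssim t^{-1-\mu}(K^2+1)$. Next, in the variables $(s,y)$,
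$$r=s^2\big\{\Theta W+\tfrac12|\nabla(\Theta\Phi)|^2-\tfrac12\Theta|\nabla\Phi|^2\big\}.$$
Hence $|\nabla_xr|\lesssim t^{-1-a}+t^{-1-2\mu}\one_{|x|\le\delta t}$, and \eqref{eqinner} gives
$$|A_2|\lesssim t^{-a}K+t^{-1-2\mu}(K^2+1),\qquad|A_3|\le\frac{4\kappa^2K^2+C}t+Ct^{-1-2\mu}(K^2+1).$$
Finally, splitting the integrals at $|x|=\delta t$, we have
$$\int|V_S|\rho\le2\kappa^2t^{-2}K^2+Ct^{-1-\nu},\qquad\|\,|x|V_S\eta\|\le\kappa K/t+Ct^{-\nu}.$$
Thus $|A_4|\le C_d\,\kappa K^2/t+Ct^{-\nu}(K+1)$, where $C_d$ depends only on $d$. We gather these bounds and use $Ct^{-\nu}K\le\kappa K^2/t+C't^{1-2\nu}$. With new constants,
$$Q'\le(C_d\,\kappa+Ct^{-\mu})\frac{K^2}t+Ct^{1-2\nu}.$$

Choose $\kappa$ small, depending on $d$ and $\nu$. By \eqref{eqQK}, $\tilde Q=Q+C_1t^{2-2\nu}$ is at least $K^2/4$ if $C_1$ is large. For $t$ larger than some $t_0$ we then have
$$\tilde Q'\le(1-\nu)\,\tilde Q/t+Ct^{1-2\nu}.$$
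At time $\max(R,t_0)$ we have $\tilde Q\lesssim R^2$. Gronwall's lemma gives $K(t)\lesssim R\,(t/R)^{1-\nu}$, which is the desired bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We claim that $e_\chi(s)=o(s^{1/4})$ for every cutoff. If $x\psi_0\in L^2$, this is Proposition \ref{proprate} with $R=1$. Under \eqref{eqtail}, a smooth dyadic partition of unity in $x$ gives $\psi_0=\sum_{R=1,2,4,\dots}\psi^R$ with $\|\psi^R\|_R=o(R^{-1/4})$. Since $\nu>1/4$,
$$e_\chi(s)\lesssim\sum_R\min(1,Rs)^\nu\,\|\psi^R\|_R=o(s^{1/4}).$$
As $a>1/2$, Lemma \ref{lemhalf} gives $\mathcal E_\chi(\sigma)=o(\sqrt\sigma)$. The first assertion follows from Theorem \ref{thmcrit}(2).

Let now $\psi_0$ be a scattering state, and let $\varphi\in C_c^\infty(\R^d)$. Apply the proof of Proposition \ref{proprate} to $\varphi$, with any $c>0$. By \eqref{eqinner}, $\|\one_{|x|\le\delta t}\,e^{-itH}f_i(H)\varphi\|\to0$ for $i\ge1$. Therefore
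$$\P(p_+=0)^{1/2}\le\limsup_{t\to\infty}\|\one_{|x|\le\delta t}\,\psi_t\|\le2\|\psi_0-\varphi\|+\|\one_{(-\infty,2\eps)}(H)\psi_0\|.$$
The essential spectrum of $H$ is $[0,\infty)$, so the last term tends to $0$ with $\eps$. Letting also $\varphi\to\psi_0$, we get $\P(p_+=0)=0$.
\end{proof}

\section{Hiding a coin in the tail}\label{seccoin}

In this section $V=0$ and $d\ge2$. Then $u_s=e^{is\Delta/2}u_0$, where $u_0$ is the complex conjugate of $\hat\psi_0$, up to a constant of modulus one. We may thus choose $u_0$ instead of $\psi_0$.

Let us first describe the mechanism informally. Suppose that a small packet of frequency $N$ crosses a region where $u$ is close to $1$. The crossing takes a time of order $1/N$, and pushes the particle by the mass that the packet carries per unit cross section. This is the analogue of the Stokes drift of water waves. We can produce in this way shears of size $\ell$, and they dominate the noise if $\ell\gg N^{-1/2}$. Suitable shears turn fine stripes into coarser ones, much as in the constructions of Aizenman \cite{Aiz} and Depauw \cite{Dep} for transport equations. They bring one bit of information from $s=0$ to positive times.

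\subsection{The wave function}
Let $\ell_m=m^62^{-m}$. Write $y^{(m)}=y_1$ for odd $m$ and $y^{(m)}=y_2$ for even $m$, and define the bits
$$\beta_m(y)=\lfloor y^{(m)}/\ell_m\rfloor\bmod2.$$
For $n\ge n_0$, with $n_0$ large, put
$$N_n=2^n,\qquad s_n=16/N_n,\qquad\lambda_n=n^62^{-n/2},\qquad\delta_n=\lambda_n/n^2.$$
The $n$-th packet will act during $I_n=[s_{n+1},s_n]$, and will add a \emph{control} bit to a \emph{target} bit. For $n=2m$ the target is $\beta_m$ and the control is $\beta_{m+1}$. For $n=2m+1$ the roles are exchanged.

We write all formulas in the case where the target is $\lfloor y_1/\ell\rfloor\bmod2$ and the control is $\lfloor y_2/\ell'\rfloor\bmod2$. In the other case the indices $1$ and $2$ have to be exchanged. Both $\ell$ and $\ell'$ are comparable to $\lambda_n$.

Fix real functions $\alpha\in C_c^\infty((-1,1))$ with $\int\alpha^2=1$, and $\phi\in C_c^\infty((-3,3))$ with $\phi=1$ on $[-2,2]$. Let $\omega_n$ be smooth, real and $2$-periodic, with $|\omega_n^{(r)}|\le C_rn^{2r}$ for all $r\geq0$, and with $\omega_n(z)=\lfloor z\rfloor\bmod2$ whenever $\dist(z,\mathbb Z)\ge\delta_n/\ell'$. Define
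$$h_n(y)=\sqrt\ell\;\alpha(y_1+12)\,\omega_n(y_2/\ell')\prod_{i\ge2}\phi(y_i),\qquad w_n(s)=e^{is\Delta/2}\big(e^{iN_ny_1}h_n\big).$$
Let $A\in C_c^\infty(\R^d)$ be equal to $1$ on $(-3,3)^d$. We take
$$u_0=A+\sum_{n\ge n_0}w_n(0),$$
up to a normalizing factor. This factor multiplies $q$ and $j$ by the same constant, and we omit it.

The series converges uniformly, so $u_0$ is continuous with compact support. We have $\|w_n(0)\|\lesssim\sqrt{\lambda_n}$ and $\|\nabla w_n(0)\|\lesssim N_n\sqrt{\lambda_n}$. Hence for $R\geq2$,
$$\|\one_{|x|>R}\,\psi_0\|\lesssim R^{-1}+\sum_n\min(1,2^n/R)\,n^32^{-n/4}\lesssim R^{-1/4}(\ln R)^3.$$
The same computation for $y_iu_0$ bounds $\|\one_{|x|>R}\,\partial_i\psi_0\|$. This proves part (1) of Theorem \ref{thmC}.

\begin{lemma}\label{lemcurrent}
Write $N=N_n$, $\lambda=\lambda_n$, $\Lambda'=(-2,2)^d$ and $c_n(s,y)=Nh_n(y-Nse_1)^2$. Uniformly on $I_n\times\Lambda'$,
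$$|w_n|\lesssim\sqrt\lambda,\qquad q=1+O(\sqrt\lambda),\qquad j=\nabla\im w_n+c_ne_1+O(N\lambda n^{-6}).$$
\end{lemma}

\begin{proof}
By Galilean invariance,
\begin{equation}\label{eqgal}
w_n(s,y)=e^{i(Ny_1-N^2s/2)}\,(e^{is\Delta/2}h_n)(y-Nse_1).
\end{equation}
We first discard the other packets. If $r=\dist(y,\supp f)\ge1$, then $M$ integrations by parts in the kernel of $e^{is\Delta/2}$ give
\begin{equation}\label{eqnonstat}
|e^{is\Delta/2}f(y)|\le C_M\,s^{-d/2}(s/r)^M\|f\|_{W^{M,1}}.
\end{equation}
Let $(s,y)\in I_n\times\Lambda'$, $m\ne n$ and $l=\max(m,n)$. In formula \eqref{eqgal} for $w_m$, the relevant distance satisfies $r\ge|N_ms-12|-3$. If $m<n$, then $N_ms\le8$ and $r\ge1$. If $m>n$, then $N_ms\ge16$ and $r\ge N_ms/16$. In both cases $s/r\lesssim2^{-l}$ and $1/s\lesssim2^l$. Moreover $\|h_m\|_{W^{M+1,1}}\lesssim2^{l(M+1)/2}$. With $M=d+9$ we obtain $|w_m|+|\nabla w_m|\lesssim2^{-3l}$.

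We may also apply \eqref{eqnonstat} inside the formula $e^{is\Delta/2}A=A+\frac i2\int_0^se^{is'\Delta/2}\Delta A\,ds'$. Altogether,
$$u_s=1+w_n(s)+O(N^{-2})\qquad\text{in }C^1(\Lambda'),\quad s\in I_n.$$

We next bound the dispersion of $h_n$. The Fourier coefficients of $\omega_n$ satisfy $\sum_k(1+|k|)^r|\hat\omega_n(k)|\lesssim\|\omega_n\|_{C^{r+1}}\lesssim n^{2r+2}$. Thus $\int|\xi|^r|\hat h_n|\,d\xi\lesssim\sqrt\lambda\,n^2\delta_n^{-r}$. Since $N\delta_n^2=n^8$, we get for $s\in I_n$
$$\|e^{is\Delta/2}h_n-h_n\|_\infty\lesssim\sqrt\lambda\,n^{-6},\qquad\|\nabla e^{is\Delta/2}h_n\|_\infty\lesssim\sqrt\lambda\,n^2/\delta_n.$$
Hence $|w_n|\lesssim\sqrt\lambda$ and $\im(\bar w_n\nabla w_n)=c_ne_1+O(N\lambda n^{-6}+n^4)$. To conclude, notice that $j=\nabla\im w_n+\im(\bar w_n\nabla w_n)+O(1)$ and that $N\lambda n^{-6}=2^{n/2}$.
\end{proof}

\subsection{The particle follows the shears}
The interference term $\nabla\im w_n$ is much larger than $c_n$. Lemma \ref{lemdual} allows us to integrate it by parts.

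\begin{lemma}\label{lemshear}
Let $E_n=\{Y_s\in\Lambda\text{ for all }s\in I_n\}$ and $T_n(y)=y-\ell\,\omega_n(y_2/\ell')^2e_1$. For large $n$,
$$\E\big[\one_{E_n}\,|Y_{s_{n+1}}-T_n(Y_{s_n})|\big]\lesssim\lambda_nn^{-4}.$$
\end{lemma}

\begin{proof}
For $(s,y)\in I_n\times\Lambda'$ let
$$Z(s,y)=y-e_1\int_{s_{n+1}}^sc_n(r,y)\,dr.$$
Since $Nr$ runs over $[8,16]$ and $\int\alpha^2=1$, we have $Z(s_{n+1},y)=y$ and $Z(s_n,y)=T_n(y)$. Moreover
$$|c_n|\lesssim N\lambda,\qquad\partial_1Z_1=1+O(\lambda),\qquad|\nabla Z|\lesssim n^2,\qquad|\Delta Z|\lesssim\lambda/\delta_n^2.$$
By Lemma \ref{lemcurrent} and the bound $c_n(\partial_1Z_1-q)=O(N\lambda^{3/2})$, each coordinate satisfies
\begin{equation}\label{eqZ}
q\,\partial_sZ_i+j\cdot\nabla Z_i=\nabla\im w_n\cdot\nabla Z_i+O(N\lambda n^{-4}).
\end{equation}

Multiply $Z_i$ by a fixed function of $C_c^\infty(\Lambda')$ equal to $1$ near $\bar\Lambda$. Apply Lemma \ref{lemdual} on $I_n$, with $\tau=s_n$ and with $F$ equal to $\one_{E_n}$ times the sign of the increment of $Z_i(s,Y_s)$. For large $n$ we have $q\ge1/2$ on $I_n\times\Lambda'$. By \eqref{eqgrad}, $k_s\in H^1(\Lambda')$ with gradient $\gamma_s$ for almost every $s$, and by the choice of $F$ it vanishes on $\Lambda'\setminus\Lambda$.

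The interval $I_n$ has length $8/N$. Thus the remainder in \eqref{eqZ} contributes $O(\lambda n^{-4})$ to \eqref{eqdual}, and the term containing $g$ is $O(n^2N^{-1/2})=O(\lambda n^{-4})$. Finally,
\begin{align*}
\Big|\iint k\,\nabla\im w_n\cdot\nabla Z_i\Big|&=\Big|\iint\im w_n\,\big(\gamma\cdot\nabla Z_i+k\,\Delta Z_i\big)\Big|\\
&\lesssim\sqrt\lambda\,\Big(\frac{n^2}{\sqrt N}+\frac\lambda{N\delta_n^2}\Big)\lesssim\lambda n^{-4}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
It remains to prove part (2). The limit $p_+$ exists by Theorem \ref{thmA}. By Lemma \ref{lemcurrent}, the density of $Y_s$ tends uniformly on $\Lambda'$ to a positive constant. In particular $\P(p_+\in\Lambda)>0$.

Put $y=Y_{s_n}$ and $y'=Y_{s_{n+1}}$. On $E_n$, outside an event of probability $O(n^{-2})$, we have
$$|y'-T_n(y)|<\delta_n,\qquad\dist(y_1,\ell\,\mathbb Z)>\delta_n,\qquad\dist(y_2,\ell'\mathbb Z)>\delta_n.$$
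The first inequality comes from Lemma \ref{lemshear} and Markov's inequality. The other two come from the bound on the density of $y$. When all three hold, $\omega_n(y_2/\ell')^2$ is the control bit of $y$. Then $y'$ has the same control bit as $y$, and its target bit is the sum of the two bits of $y$.

On $\{p_+\in\Lambda\}$ the event $E_n$ occurs for all large $n$. By the Borel--Cantelli lemma, almost surely on this event and for all large $m$,
$$\beta_m(Y_{s_{2m}})=(\beta_m+\beta_{m+1})(Y_{s_{2m+1}})=\beta_{m+1}(Y_{s_{2m+2}})\pmod2.$$
We can therefore define
$$F=\lim_{m\to\infty}\one_{p_+\in\Lambda}\,(-1)^{\beta_m(Y_{s_{2m}})}.$$
This variable is $\mathcal T$-measurable, and $F^2=\one_{p_+\in\Lambda}$. The functions $(-1)^{\beta_m}$ tend weakly to $0$. So for every $f\in C_c(\Lambda)$,
$$\E[Ff(p_+)]=\lim_{m\to\infty}\int(-1)^{\beta_m}f\,q_{s_{2m}}\,dy=0.$$
Hence $\E[F\,|\,p_+]=0$.
\end{proof}

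\appendix
\section{Results used in the text}

The existence part of the first theorem is due to Carlen \cite{C84}; see \cite[Theorem 1]{PU} for form bounded potentials, and \cite{CL} for an entropic construction. The statement on the reversed process is F\"ollmer's theorem for drifts of finite energy \cite{Fol}; see also \cite{CCGL}.

\begin{theorem}\label{thmcarlen}
Let $V$ be form bounded with relative bound less than one, and let $\psi_0\in H^1$ be normalized. There is a continuous Markov process $X$, unique in law, such that $X_t$ has density $\rho_t$ and $X_t-X_0-\int_0^tb^+_r(X_r)\,dr$ is a Brownian motion in the filtration of $X$. For every $T>0$,
$$X_{T-t}-X_T+\int_{T-t}^Tb^-_r(X_r)\,dr,\qquad0\le t<T,$$
is a Brownian motion in the filtration of the reversed process.
\end{theorem}

The second one is a case of the Kato--Agmon--Simon theorem \cite[Theorem XIII.58]{RS}.

\begin{theorem}\label{thmkato}
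Under (V1), $H$ has no eigenvalue in $(0,\infty)$.
\end{theorem}

Finally, let $f$ be smooth and constant near $+\infty$, and let $w$ be bounded and Lipschitz. Then
\begin{equation}\label{eqcomm}
\|wf(H)\eta-f(H)w\eta\|_{H^1}\le C_f\,\|\nabla w\|_\infty\,\|\eta\|.
\end{equation}
Indeed, on the spectrum of $H$, $f$ is the sum of a constant and of a function in $C_c^\infty$. The commutator $Hw-wH$ maps $H^1$ to $H^{-1}$ with norm at most $\|\nabla w\|_\infty$. So the commutator of $w$ with $(H-z)^{-1}$ maps $L^2$ to $H^1$ with norm $O(\|\nabla w\|_\infty|\im z|^{-2})$ for bounded $z$. The Helffer--Sj\"ostrand formula (see \cite{DG}) then gives \eqref{eqcomm}.

\end{document}
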